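# A short proof that Evans's Klein bottle cannot be squeezed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evans proved a nonsqueezing theorem for Lagrangian Klein bottles in the product of a sphere and a cylinder. The known proofs use either neck-stretching, or Luttinger surgery together with Seiberg–Witten theory. We deduce the theorem in one page from the fact that a displaced Lagrangian bounds a small holomorphic disc, and we include a short proof of the case of that fact which we need. The idea is to pass to a double cover. There the Klein bottle lifts to a torus, and the deck transformation displaces arbitrarily small push-offs of this torus. The argument also works in higher dimensions.

## 1. Introduction

Let $\sigma$ be an area form of total area $2$ on $S^2$, and put
$$X=S^2\times\mathbb R\times(\mathbb R/\mathbb Z),\qquad \omega=\sigma+dp\wedge dq,$$
where $p\in\mathbb R$ and $q\in\mathbb R/\mathbb Z$. For an open interval $I$, let $U_I=\{p\in I\}\subset X$. Let $\beta$ be the nonzero class in $H_2(U_I;\mathbb Z/2)$.

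**Evans's theorem** [E, Theorem 3.1]. *Suppose $|I|\le 1$. If $\iota\colon K\to U_I$ is a Lagrangian embedding of the Klein bottle in the class $\beta$, then $\iota_*\colon H_1(K;\mathbb Q)\to H_1(U_I;\mathbb Q)$ is zero.*

Define the *width* of a compact set $A$ by $w(A)=\max_A p-\min_A p$. We prove the following.

**Theorem 1.** *Let $K\subset X$ be an embedded Lagrangian Klein bottle such that $H_1(K;\mathbb Q)\to H_1(X;\mathbb Q)$ is nonzero. Then $w(K)\ge1$.*

The inclusion $U_I\subset X$ is a homotopy equivalence, and a compact subset of $U_I$ has width strictly less than $|I|$. So Theorem 1 gives Evans's theorem in full, including the case $|I|=1$.

The bound is attained by the visible Klein bottle of [E]. Write $\sigma=dh\wedge d\varphi$, with height $h\in[-1,1]$ and longitude $\varphi\in\mathbb R/\mathbb Z$. That Klein bottle is the closure of $\{p=h/2,\ q=-2\varphi\}$.

### Previous proofs

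Evans compactifies $U_I$ to $S^2\times S^2$ and stretches the neck along $K$. His proof uses Gromov's holomorphic spheres, SFT compactness, positivity of intersections, and Mohnke's classification of holomorphic cylinders in $T^*K$. These feed into an analysis of the limit building.

The best known result is due to Adaloglou and Evans [AE]. They show that $S^2\times S^2$ contains no Lagrangian Klein bottle in the mod 2 class of a factor whose area is at least twice that of the other. This is stronger than Evans's theorem and gives a second proof of it. They perform Luttinger surgery on $K$, identify the resulting manifold using the Liu–Ohta–Ono theorem and a Maslov class computation, and apply results of Taubes and Li–Liu on exceptional spheres. This route depends on Seiberg–Witten theory. The surgery method is developed further in [DHN].

### What is new

The contribution is the proof in Section 3. Its only analytic input is ordinary bubbling for discs in the standard product complex structure. It needs no neck-stretching, surgery, gauge theory, positivity of intersections or classification theorem, and it quotes no result of [E] or [AE].

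The proof does not use the class of $K$. In dimension four this is not a new gain, since the zero class is excluded by theorems of Shevchishin and Nemirovski (see [AE, §1]). But the proof does not use the dimension either, and it yields a sharp higher-dimensional statement, Theorem 3. I do not reprove the stronger theorem of [AE].

### Sources of the ideas

Displacing a lifted Lagrangian by a deck transformation goes back to Lalonde and Sikorav [LS]. Studying a Lagrangian through its push-offs by closed 1-forms is Chekanov's method of versal deformations [C1, CS], which Brendel [B] applies to Hamiltonian monodromy. The elementary area computation in Step 1 below also appears in [E].

## 2. The displacement inequality

Consider the double cover
$$Y=S^2\times\mathbb R\times(\mathbb R/2\mathbb Z)\longrightarrow X .$$
Give $Y$ the pulled-back form $\omega$, the product complex structure $J$ in which $p+iq$ is a holomorphic coordinate, and the metric $\omega(\cdot,J\cdot)$. The translations $\tau_c\colon q\mapsto q+c$ are holomorphic isometries. The deck transformation is $\tau=\tau_1$.

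For a closed Lagrangian $L\subset Y$, let $\hbar(L)$ be the infimum of the areas of all nonconstant holomorphic spheres in $Y$ and all nonconstant holomorphic discs with boundary on $L$.

**Lemma 2.** *If $L\subset Y$ is a closed connected Lagrangian and $L\cap\tau(L)=\varnothing$, then $\hbar(L)\le w(L)$.*

This is a special case of Chekanov's inequality [C2, O]. In a geometrically bounded manifold such as $Y$, it says that if the time-one map of a compactly supported Hamiltonian $H$ displaces $L$, then $\hbar(L)\le\max H-\min H$. Indeed, $\tau$ is the time-one map of $p-\min_Lp$. We can cut this function off outside a neighbourhood of $\{\min_Lp\le p\le\max_Lp\}$ so that its oscillation is arbitrarily close to $w(L)$. Section 4 proves the lemma directly, without this citation.

## 3. Proof of Theorem 1

Write $K=\mathbb R^2/\Gamma$, where $\Gamma=\pi_1(K)$ is generated by
$$a(x,y)=(x+1,-y),\qquad b(x,y)=(x,y+1).$$
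Then $H_1(K;\mathbb Z)=\mathbb Z a\oplus(\mathbb Z/2)b$. The map to $H_1(X;\mathbb Z)=\mathbb Z$ is nonzero by hypothesis, so its kernel is exactly $(\mathbb Z/2)b$. Let $T\subset Y$ be the preimage of $K$, so that $w(T)=w(K)$.

**Step 1. Discs with boundary on $T$ have integer area.**

The boundary of any class $A\in H_2(X,K;\mathbb Z)$ lies in the kernel $(\mathbb Z/2)b$. Hence $2A$ comes from $H_2(X;\mathbb Z)$, where all areas are even integers. Thus $\omega(A)\in\mathbb Z$. Projecting to $X$, we see that every smooth disc in $Y$ with boundary on $T$ has integer area. So does every sphere in $Y$.

If $T$ is disconnected, it consists of two disjoint copies of $K$ exchanged by $\tau$. Each has $\hbar\ge1$, so Lemma 2 gives $w(K)\ge1$. Assume from now on that $T$ is connected.

**Step 2. The deck transformation displaces push-offs of $T$.**

The cover $T\to K$ corresponds to the kernel of $\Gamma\to H_1(X;\mathbb Z)\to\mathbb Z/2$. This homomorphism kills $b$, and it is onto because $T$ is connected. Therefore $T$ is the torus $\mathbb R^2/\langle a^2,b\rangle$, and $\tau$ acts on it as $a$. In particular, $dy$ is a nowhere vanishing closed 1-form on $T$, and
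$$\tau^*dy=-dy .$$

A Weinstein neighbourhood of $K$ lifts to a Weinstein neighbourhood of $T$, on which $\tau$ acts as the cotangent lift of $\tau|_T$. For small $\varepsilon>0$, let $L_\varepsilon\subset Y$ be the graph of $\varepsilon\,dy$ in this neighbourhood. It is a Lagrangian torus. Its image under $\tau$ is the graph of $-\varepsilon\,dy$, which is disjoint from it. Lemma 2 gives
$$\hbar(L_\varepsilon)\le w(L_\varepsilon).\tag{1}$$

**Step 3. Let $\varepsilon$ tend to $0$.**

The fibrewise translations of $T^*T$ by $-\varepsilon\,dy$ form the flow of a vector field. Cut this field off away from the zero section. We obtain a compactly supported smooth flow $\psi_\varepsilon$ on $Y$, not necessarily symplectic, with $\psi_\varepsilon(L_\varepsilon)=T$ for small $\varepsilon$. Since $\psi_0=\mathrm{id}$, there is a constant $C$ such that
$$\bigl|(\psi_\varepsilon^*\omega-\omega)(\xi,J\xi)\bigr|\le C\varepsilon\,\omega(\xi,J\xi)$$
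for all tangent vectors $\xi$ and all small $\varepsilon>0$.

Let $u$ be a holomorphic disc with boundary on $L_\varepsilon$ and area $E>0$. Integrating this inequality over $u$ gives
$$(1-C\varepsilon)E\ \le\ \int(\psi_\varepsilon\circ u)^*\omega\ \le\ (1+C\varepsilon)E .$$
The middle term is an integer by Step 1. When $C\varepsilon<1$ it is positive, hence at least $1$. So $E\ge 1/(1+C\varepsilon)$. Nonconstant holomorphic spheres have area at least $2$. Together with (1), this yields
$$\frac1{1+C\varepsilon}\le\hbar(L_\varepsilon)\le w(L_\varepsilon).$$
As $\varepsilon\to0$, the right-hand side tends to $w(T)=w(K)$. Hence $w(K)\ge1$. $\qquad\blacksquare$

## 4. A direct proof of Lemma 2

A reader content to quote Chekanov's inequality can skip this section. The argument is Gromov's [G], with an energy estimate in the manner of Oh [O]. It is especially short here because the maps $\tau_c$ are holomorphic. We use only the basic Fredholm theory, elliptic regularity and removal of singularities for discs with Lagrangian boundary conditions [MS, Chapter 4 and Appendices A–C].

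Put $w=w(L)$ and $\delta=\operatorname{dist}(L,\tau L)>0$, and choose $R>w/\delta^2$. Let $D$ be the closed unit disc. Identify $D\setminus\{\pm1\}$ conformally with the strip $\mathbb R\times[0,1]$, with coordinates $(s,t)$. Choose a smooth function $f\colon D\to[0,1]$ such that:

- $f$ vanishes near $\pm1$ and along $t=0$;
- along $t=1$, it rises monotonically from $0$ to $1$, equals $1$ for $0\le s\le R$, and then falls monotonically to $0$.

Fix $x_0\in L$. Let $\mathcal B$ be the Banach manifold of $W^{1,4}$ maps $v\colon(D,\partial D,1)\to(Y,L,x_0)$ that are homotopic, through such maps, to the constant map. Let $\mathcal M\subset[0,1]\times\mathcal B$ be the set of pairs $(\lambda,v)$ for which
$$u(z)=\tau_{\lambda f(z)}(v(z))$$
is holomorphic. Equivalently, $v$ solves the inhomogeneous Cauchy–Riemann equation
$$\bar\partial_Jv+\lambda\,(df\otimes\partial_q)^{0,1}=0.\tag{2}$$
Solutions are smooth by elliptic regularity.

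**Bounds.** We have $u^*\omega=v^*\omega+\lambda\,d(p\circ v)\wedge df$. Also $\int_Dv^*\omega=0$, because $v$ is null-homotopic. Around $\partial D$, the function $f$ rises once by $1$ and falls once by $1$. So Stokes' theorem gives
$$\int_Du^*\omega=\lambda\int_{\partial D}(p\circ v)\,df\le\lambda w.\tag{3}$$
Moreover, $p\circ v=p\circ u$ is harmonic. Hence all solutions lie in the compact set $\{\min_Lp\le p\le\max_Lp\}$.

**There is exactly one solution at $\lambda=0$.** By (3), the only solution is the constant $x_0$. The linearisation there is the standard operator $\bar\partial$ on maps $(D,\partial D,1)\to(\mathbb C^2,\mathbb R^2,0)$, which is an isomorphism. So this solution is regular, and (2) is a Fredholm equation of index $1$ on $[0,1]\times\mathcal B$.

**There is no solution at $\lambda=1$.** For each $s\in[0,R]$, the path $t\mapsto u(s,t)$ would join $L$ to $\tau L$, and so would have length at least $\delta$. By the Cauchy–Schwarz inequality,
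$$\int_Du^*\omega=\iint|\partial_tu|^2\,dt\,ds\ge R\delta^2>w .$$
This contradicts (3).

**A bubble forms.** If $\mathcal M$ were compact, a small generic perturbation of (2), supported in $0<\lambda<1$, would turn it into a compact 1-manifold with exactly one boundary point. So $\mathcal M$ is not compact. By elliptic estimates, a uniform gradient bound would imply compactness. Hence there are solutions $(\lambda_n,v_n)$ with $\max|dv_n|\to\infty$.

Let the maxima be attained at points $z_n$, and pass to a subsequence with $\lambda_nf(z_n)\to c$. Rescale about $z_n$ by the factor $|dv_n(z_n)|$. The inhomogeneous term in (2) tends to zero under this rescaling. A subsequence therefore converges, with all derivatives on compact sets, to a nonconstant holomorphic map $v_\infty$. It is either a plane or a half-plane with boundary on $L$.

The rescaled maps $u_n$ converge to $\tau_c\circ v_\infty$, so (3) shows that $v_\infty$ has area at most $w$. By removal of singularities, $v_\infty$ extends to a holomorphic sphere or to a holomorphic disc with boundary on $L$. Thus $\hbar(L)\le w$. $\qquad\blacksquare$

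## 5. Higher dimensions

**Theorem 3.** *Let $(M,\sigma)$ be a closed symplectic manifold with $\sigma(H_2(M;\mathbb Z))\subset2\mathbb Z$. Let $N$ be a closed connected manifold with $2H_1(N;\mathbb Z)=0$. Suppose that $\Lambda\subset M\times\mathbb R\times(\mathbb R/\mathbb Z)$ is an embedded Lagrangian diffeomorphic to the product of the Klein bottle with $N$, and that $q_*\colon H_1(\Lambda;\mathbb Q)\to H_1(\mathbb R/\mathbb Z;\mathbb Q)$ is nonzero. Then $w(\Lambda)\ge1$.*

*Proof.* Replace $S^2$ by $M$, with any compatible almost complex structure, in the definitions of $X$ and $Y$. Lemma 2 and its proof are unchanged, apart from the dimension in the linearised operator.

The kernel of $q_*$ on $H_1(\Lambda;\mathbb Z)$ is $(\mathbb Z/2)b\oplus H_1(N;\mathbb Z)$, which is killed by $2$. The periods of $\omega$ are even because $dp\wedge dq$ is exact. So Step 1 holds.

The map $q_*$ kills $b$ and $\pi_1(N)$. Hence the preimage of $\Lambda$ in $Y$, if connected, is $(\mathbb R^2/\langle a^2,b\rangle)\times N$, and $\tau$ acts on it as $a\times\mathrm{id}$. Steps 2 and 3 apply with the same form $dy$. $\qquad\blacksquare$

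This bound is also sharp. Take $M=S^2\times\mathbb{CP}^n$ with $n\ge2$ and lines of area $2$. The product of the visible Klein bottle with $\mathbb{RP}^n$ satisfies the hypotheses and has width exactly $1$.

## References

[AE] N. Adaloglou and J. D. Evans, *Lagrangian Klein bottles in $S^2\times S^2$*, arXiv:2410.07782.

[B] J. Brendel, *Hamiltonian classification of toric fibres and symmetric probes*, arXiv:2302.00334.

[C1] Yu. V. Chekanov, *Lagrangian tori in a symplectic vector space and global symplectomorphisms*, Math. Z. 223 (1996), 547–559.

[C2] Yu. V. Chekanov, *Lagrangian intersections, symplectic energy, and areas of holomorphic curves*, Duke Math. J. 95 (1998), 213–226.

[CS] Yu. Chekanov and F. Schlenk, *Lagrangian product tori in symplectic manifolds*, Comment. Math. Helv. 91 (2016), 445–475.

[DHN] X. Dai, B. Hao and S. Ning, *Geography of Klein bottle Luttinger surgery*, arXiv:2611.23681.

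[E] J. D. Evans, *A Lagrangian Klein bottle you can't squeeze*, J. Fixed Point Theory Appl. 24 (2022); arXiv:2009.01546.

[G] M. Gromov, *Pseudo holomorphic curves in symplectic manifolds*, Invent. Math. 82 (1985), 307–347.

[LS] F. Lalonde and J.-C. Sikorav, *Sous-variétés lagrangiennes et lagrangiennes exactes des fibrés cotangents*, Comment. Math. Helv. 66 (1991), 18–33.

[MS] D. McDuff and D. Salamon, *J-holomorphic Curves and Symplectic Topology*, 2nd ed., AMS Colloquium Publications 52, 2012.

[O] Y.-G. Oh, *Gromov–Floer theory and disjunction energy of compact Lagrangian embeddings*, Math. Res. Lett. 4 (1997), 895–905.
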